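\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ot}{\otimes}

\begin{document}
\title{More Is Easier Only Eventually}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which sets can occur as the set of all $k$ for which LOCC converts $k$ copies of one bipartite pure state into $k$ copies of another, exactly and with certainty. The nonempty ones are precisely the sets that are closed under addition and omit finitely many positive integers. Any such set with $m$ generators occurs in local dimension $3m+6$, on an open set of pairs of states. We also disprove the conjecture of quant-ph/0103131 in four dimensions, the case left open in quant-ph/0103158.
\end{abstract}

\section{Background and notations}

Alice and Bob each hold a $d$-dimensional system, and their joint state is pure. The notation $\ket\psi\to\ket\phi$ means that local operations and classical communication (LOCC) can turn $\ket\psi$ into $\ket\phi$ with no error and no chance of failure. Let $x=\lambda_\psi$ and $y=\lambda_\phi$ be the spectra of the reduced states, in descending order. Let $e_l(z)$ be the sum of the $l$ largest entries of a vector $z$. For vectors of equal length and equal sum, the majorization $x\prec y$ means that $e_l(x)\le e_l(y)$ for all $l$. Nielsen \cite{Nielsen} proved that $\ket\psi\to\ket\phi$ iff $x\prec y$. We study the set
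\[
 S(x,y)=\{k\ge1:\ \ket\psi^{\ot k}\to\ket\phi^{\ot k}\}
       =\{k\ge1:\ x^{\ot k}\prec y^{\ot k}\}.
\]

We use the following standard facts \cite{MOA}. Majorization is preserved by direct sums and tensor products, and $Mz\prec z$ for doubly stochastic $M$. The relation $x\prec y$ holds iff $\sum_i(x_i-t)_+\le\sum_i(y_i-t)_+$ for all $t>0$. It implies $\sum_ig(x_i)<\sum_ig(y_i)$ for every strictly convex $g$, unless $x$ is a permutation of $y$.

In particular, $S(x,y)$ is closed under addition. Bandyopadhyay, Roychowdhury and Sen \cite{BRS} conjectured much more:
\begin{equation}\label{conj}
 k\in S(x,y)\quad\Longrightarrow\quad r\in S(x,y)\ \text{ for all } r\ge k.
\end{equation}
This is true for $d\le3$. Leung and Smolin \cite{LS} found counterexamples with $k=2$, $r=3$ for $d\ge5$, and left $d=4$ open. Duan, Feng, Li and Ying observed that success for $k,\dots,2k-1$ gives success for all $r\ge k$ \cite{DFLY1}, and showed that the least element of $S(x,y)$ is unbounded in fixed dimension \cite{DFLY2}. For the related order of stochastic domination, Aubrun and Nechita \cite{AN} gave an example whose set is $\{2,4,6,8,9,10,\dots\}$.

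Large deviation methods \cite{Kuperberg,AN,Jensen} give conditions, in terms of R\'enyi entropies, for $S(x,y)$ to contain all large integers. Mu, Pomatto, Strack and Tamuz \cite{MPST} obtained such a criterion for \emph{generic} pairs, which for states of full rank means $x_1\ne y_1$ and $x_d\ne y_d$. They deduced that, for these pairs, success for one $k$ gives success for all large $r$. They also showed, in their setting of statistical experiments, that the criterion fails without genericity.

Here we find all possible sets $S(x,y)$. By a \emph{numerical semigroup} we mean a set of positive integers that is closed under addition and omits only finitely many of them, its \emph{gaps}. Such a set is finitely generated.

\medskip\noindent
{\bf Theorem.} \emph{A set of positive integers equals $S(\lambda_\psi,\lambda_\phi)$ for some pair of states iff it is empty or a numerical semigroup.}
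\medskip

The empty set occurs when $\ket\psi$ is a product state and $\ket\phi$ is entangled. The rest of the theorem follows from the first and last of the four statements that we prove.
\begin{itemize}
\item[\bf I] If $S$ is a numerical semigroup with $m$ generators and $d\ge3m+6$, then $S(x,y)=S$ on a nonempty open set of pairs in $d$ dimensions.
\item[\bf II] If every numerical semigroup with $m$ generators occurs in $d$ dimensions, then $m\le6d^2+4d+2$.
\item[\bf III] For $d=4$, the spectra
\[
 \lambda_\psi=\tfrac1{150}(46,46,29,29),\qquad
 \lambda_\phi=\tfrac1{117}(40,29,28,20)
\]
give $\ket\psi^{\ot4}\to\ket\phi^{\ot4}$ and $\ket\psi^{\ot5}\not\to\ket\phi^{\ot5}$. Hence (\ref{conj}) fails exactly when $d\ge4$.
\item[\bf IV] For every pair of states, generic or not, a nonempty $S(x,y)$ contains all sufficiently large integers.
\end{itemize}

One remark takes care of openness and of higher dimensions. Suppose that a pair in $d_0$ dimensions, with $x$ not uniform, meets finitely many conditions of the form $k\in S(x,y)$ or $k\notin S(x,y)$. Then these conditions hold on a nonempty open set in every dimension $d\ge d_0$. To see this, pad $x$ and $y$ with zeros, and replace $x$ by $Mx$, where $M=(1-\delta)I+\delta E$, $0<\delta<1$, and all entries of $E$ equal $1/d$. We have $M^{\ot k}=(1-\delta^k)M'+\delta^kE^{\ot k}$ with $M'$ doubly stochastic, so
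\[
 e_l\big((Mx)^{\ot k}\big)\le(1-\delta^k)\,e_l(x^{\ot k})+\delta^k\,l/d^k<e_l(x^{\ot k})
 \qquad(0<l<d^k).
\]
Thus the inequalities that held become strict. Those that failed still fail if $\delta$ is small. Both properties persist in a neighbourhood of $(Mx,y)$.

We give the counterexamples first, and then show that they can go no further.

\section{Counterexamples}

\subsection{Every numerical semigroup}

We prove {\bf I}. A numerical semigroup is fixed by requiring that its generators be present and its gaps absent. By the remark above, one pair in $3m+6$ dimensions with $x$ not uniform is therefore enough. If $1\in S$, take $x=y$. Otherwise let $2\le s_1<\dots<s_m$ be the generators, and fix an integer $N$ larger than all generators and gaps.

We build the states from blocks on widely separated scales, a device used for another purpose in \cite{AN}. The blocks are
\[
 u=\tfrac13(1,1,1),\qquad v=\tfrac16(3,2,1),\qquad w=(1-\epsilon)v+\epsilon u,
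\]
so that $u\prec w\prec v$. The following lemma uses an overlap argument of the kind found in \cite{DFLY2}.

\medskip\noindent
{\bf Lemma 1.} \emph{For small $\epsilon>0$ we have $v^{\ot i}\ot u\prec w^{\ot i}\ot v$ for all $0\le i\le N$.}

\smallskip\noindent
\emph{Proof.} By continuity in $\epsilon$, it suffices to show that $e_l(v^{\ot i}\ot u)<e_l(v^{\ot i}\ot v)$ for $0<l<3^{i+1}$. Let $c_1\ge c_2\ge\cdots$ be the entries of $v^{\ot i}$. Any entry except the least can be decreased, by a factor of at most 2, by changing one of its factors. Hence $c_j\le2c_{j+1}$. The two vectors consist of the triples $c_ju$ and $c_jv$ respectively.

If $l=3j+h$ with $h\in\{1,2\}$, then
\[
 e_l(v^{\ot i}\ot u)=c_1+\dots+c_j+c_{j+1}h/3<c_1+\dots+c_j+c_{j+1}e_h(v)\le e_l(v^{\ot i}\ot v).
\]
If $l=3j$, the left side is $c_1+\dots+c_j$. On the right, take the first $j$ triples and exchange the entry $c_j/6$ for the larger entry $c_{j+1}/2$. $\Box$
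\medskip

Fix such an $\epsilon$ and a number $0<q<3^{-N}$. Set
\begin{equation}\label{pair}
\begin{aligned}
 x&=u\ \oplus\ q\,v\ \oplus\ q^{s_1}u\oplus\dots\oplus q^{s_m}u,\\
 y&=v\ \oplus\ q\,w\ \oplus\ q^{s_1}v\oplus\dots\oplus q^{s_m}v.
\end{aligned}
\end{equation}
These vectors have length $3m+6$. They have the same sum, so we may ignore normalization.

The $k$-th tensor powers split into blocks indexed by words of length $k$ in the letters $0,1,s_1,\dots,s_m$. Call the sum of the letters the \emph{weight} of a word. Up to a permutation of entries, a word of weight $n$ with exactly $i$ letters equal to $1$ contributes
\[
 q^n\,v^{\ot i}\ot u^{\ot(k-i)}\ \text{ to } x^{\ot k},\qquad
 q^n\,w^{\ot i}\ot v^{\ot(k-i)}\ \text{ to } y^{\ot k}.
\]
Let $k\le N$. If $i<k$, the first block is majorized by the second, by Lemma 1 and $u\prec v$. The only possible obstruction is the word $11\cdots1$, which has weight $k$.

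\emph{Suppose $k\in S$.} Write $k$ as a sum of generators. There are at most $k$ summands, so padding with zeros gives a word of length $k$ and weight $k$ with no letter $1$. Together, this word and $11\cdots1$ contribute
\[
 q^k\big(u^{\ot k}\oplus v^{\ot k}\big)\ \text{ to } x^{\ot k},\qquad
 q^k\big(v^{\ot k}\oplus w^{\ot k}\big)\ \text{ to } y^{\ot k}.
\]
The first vector is majorized by the second, since $u\prec w$. Adding all other blocks gives $x^{\ot k}\prec y^{\ot k}$. In particular, all generators lie in $S(x,y)$.

\emph{Suppose $k$ is a gap.} Then every word of weight $k$ contains the letter $1$. The entries of a block of weight $n$ lie in $[q^n6^{-k},q^n2^{-k}]$. Since $q<3^{-N}$, these intervals are disjoint for different $n$. Let $l$ be the number of entries in blocks of weight less than $k$. They are the $l$ largest entries of both powers, and corresponding blocks have equal sums, so $e_l(x^{\ot k})=e_l(y^{\ot k})$. The next entry of $x^{\ot k}$ is $q^k2^{-k}$, from the word $11\cdots1$. The next entry of $y^{\ot k}$ is at most $q^k2^{-(k-1)}w_1$, and $w_1<1/2$. Hence $e_{l+1}(x^{\ot k})>e_{l+1}(y^{\ot k})$, and $k\notin S(x,y)$. This proves {\bf I}.

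\subsection{The dimension must grow}

We prove {\bf II} by counting. Any $s\ge\nu$ real polynomials of degree at most $N$ in $\nu$ variables take at most $(CNs/\nu)^\nu$ sign patterns in $\{-,0,+\}^s$, where $C$ is an absolute constant \cite{Warren}. Fix $d$ and $m\ge2$, let $N\to\infty$, and take the $\nu=2d$ entries of $x$ and $y$ as variables.

The entries of $x^{\ot k}$ and $y^{\ot k}$ for $k\le N$ are given by $O(N^d)$ monomials. Their $O(N^{2d})$ differences take $O(N^{2d(2d+1)})$ sign patterns. Fix one such pattern. The test for $x^{\ot k}\prec y^{\ot k}$ by the functions $(\,\cdot-t)_+$ is piecewise linear in $t$, so it need only be applied when $t$ is one of the entries. There it is a sign condition on a fixed polynomial of degree at most $N$. These $O(N^d)$ tests have $O(N^{2d(d+1)})$ joint outcomes. Hence $S(x,y)\cap[1,N]$ takes $O(N^{6d^2+4d})$ values.

Now choose $N-1$, $N$ and any $m-2$ further integers in $(N/2,N-2]$. They generate a numerical semigroup that meets $[1,N]$ in exactly the chosen set. The number of choices is of order $N^{m-2}$. So $m-2\le6d^2+4d$, which is {\bf II}.

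\subsection{Four dimensions}

We verify {\bf III} in exact arithmetic. Put $(A,B,C,D)=(40,29,28,20)$ and $U=B+C=57$.

The sorted vector $x^{\ot4}$ is constant on runs of lengths $16,64,96,64,16$. Since $e_l(y^{\ot4})$ is concave in $l$, it suffices to check $l=16,80,176,240$. We check the last two by comparing the 80 and the 16 smallest entries. It is enough to exhibit suitable sets of entries of $117^4y^{\ot4}$, without proving that they are extremal. The following sums contain $16,80,80,16$ entries respectively:
\begin{align*}
 Y_1&=A^4+4A^3U+6A^2B^2+A^2BC,\\
 Y_2&=A^4+4A^3(U+D)+6A^2U^2+4AB^3+12ABCU+12A^2BD+3A^2CD,\\
 Y_3&=D^4+4D^3(U+A)+6D^2U^2+4C^3D+12AD^2U+12BC^2D+3B^2CD,\\
 Y_4&=D^4+4D^3U+6C^2D^2+AD^3 .
\end{align*}
The corresponding sums of $75^4x^{\ot4}$ are
\[
 X_1=46^4,\quad X_2=46^4+4\cdot46^3\cdot29,\quad
 X_3=29^4+4\cdot29^3\cdot46,\quad X_4=29^4 .
\]
With quotients rounded to six places, the comparison is as follows.
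\[
\begin{array}{l|r|r|ccc}
 \text{Entries of }x^{\ot4} & X_j & Y_j & X_j/75^4 & & Y_j/117^4\\ \hline
 \text{16 largest} & 4\,477\,456 & 26\,524\,800 & 0.141510&<&0.141550\\
 \text{80 largest} & 15\,768\,432 & 93\,404\,960 & 0.498360&<&0.498456\\
 \text{80 smallest} & 5\,194\,857 & 30\,631\,280 & 0.164183&>&0.163464\\
 \text{16 smallest} & 707\,281 & 4\,185\,600 & 0.022354&>&0.022336
\end{array}
\]
Hence $x^{\ot4}\prec y^{\ot4}$.

For five copies we look at $l=512$. For the source,
\[
 e_{512}(x^{\ot5})=\frac{46^5+5\cdot46^4\cdot29+10\cdot46^3\cdot29^2}{75^5}
 =\frac{1\,673\,789\,856}{2\,373\,046\,875}>0.705333 .
\]
Call an entry $A^aB^bC^cD^f$ of $117^5y^{\ot5}$ \emph{high} if $a>f$, or if $a=f$ and $b>c$. The exchange $A\leftrightarrow D$, $B\leftrightarrow C$ shows that exactly 512 entries are high. Note that $C^2=784$, $AD=800$, $BC=812$ and $B^2=841$. Grouping the factors in pairs gives the bounds
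\[
\begin{array}{ll}
 a>f: & \text{entry}\ \ge40\cdot784^2=24\,586\,240,\\
 a=f,\ b>c: & \text{entry}\ \ge29\cdot800^2=18\,560\,000,\\
 a=f,\ b<c: & \text{entry}\ \le28\cdot812^2=18\,461\,632,\\
 a<f: & \text{entry}\ \le20\cdot841^2=14\,145\,620.
\end{array}
\]
So the high entries are the 512 largest. Those with $a>f$ sum to
\begin{multline*}
 A^5+5A^4U+10A^3U^2+10A^2U^3+5AU^4\\
 +AD(5A^3+20A^2U+30AU^2)+10A^3D^2=13\,075\,888\,200,
\end{multline*}
and the remaining ones sum to
\[
 B^5+5B^4C+10B^3C^2+20AD(B^3+3B^2C)+30A^2D^2B=2\,388\,068\,249 .
\]
Therefore
\[
 e_{512}(y^{\ot5})=\frac{15\,463\,956\,449}{21\,924\,480\,357}<0.705329,
\]
and $x^{\ot5}\not\prec y^{\ot5}$. This proves {\bf III}.

\section{Large numbers of copies}

We prove {\bf IV}. Assume that $x^{\ot k}\prec y^{\ot k}$ and $x\ne y$. Then $x$ has at least as many nonzero entries as $y$, so after deleting common zeros we may assume $x_d>0$. Comparing the extreme entries of the $k$-th powers gives $y_d\le x_d\le x_1\le y_1$.

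Define
\[
 g_1(s)=(s-1)_+,\qquad g_2(s)=\min(s,1),\qquad g_3(s)=(1-s)_+,
\]
and $G_j(z,t)=\sum_ig_j(z_i/t)$. Since $g_1=s-g_2$ and $g_3=1-g_2$, the quantity
\begin{equation}\label{delta}
\begin{aligned}
 \Delta_n(t)&=G_1(y^{\ot n},t)-G_1(x^{\ot n},t)\\
 &=G_2(x^{\ot n},t)-G_2(y^{\ot n},t)
 =G_3(y^{\ot n},t)-G_3(x^{\ot n},t)
\end{aligned}
\end{equation}
has three equivalent forms. We know that $\Delta_k\ge0$, and must show that $\Delta_n\ge0$ for large $n$. This is clear for $t\ge x_1^n$ from the first form, and for $t\le x_d^n$ from the third.

Call a real number $\tau$ \emph{good} if $\Delta_n(e^{n\tau'})\ge0$ for all large $n$ and all $\tau'$ in a fixed neighbourhood of $\tau$. By compactness, it suffices to show that every $\tau\in[\ln x_d,\ln x_1]$ is good. A point of this interval lies in $(\ln y_d,\ln y_1)$, where $\ln0=-\infty$, unless it is $\ln x_1$ and $x_1=y_1$, or it is $\ln x_d$ and $x_d=y_d$. We treat the two situations in turn.

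\subsection{Away from the extreme eigenvalues}

This part follows the large deviation method of \cite{Kuperberg,AN,Jensen,MPST}. We give the proof because we need it without any genericity assumption.

\medskip\noindent
{\bf Lemma 2.} \emph{Every $\tau\in(\ln y_d,\ln y_1)$ is good.}

\smallskip\noindent
\emph{Proof.} Let $\Lambda_z(\alpha)=\ln\sum_{z_i>0}z_i^\alpha$. Since $x\ne y$, some power sum of $x$ differs from that of $y$, so $x^{\ot k}$ is not a permutation of $y^{\ot k}$. Applying strictly convex functions to these two vectors gives
\begin{equation}\label{ren1}
 \Lambda_x<\Lambda_y\text{ on }(1,\infty),\qquad
 \Lambda_x>\Lambda_y\text{ on }(0,1),\qquad
 \Lambda_x'(1)<\Lambda_y'(1).
\end{equation}
If $y_d=0$, then $\Lambda_x(0)>\Lambda_y(0)$. If $y_d>0$, then $\Lambda_x(0)=\Lambda_y(0)$, and in the same way
\begin{equation}\label{ren2}
 \Lambda_x<\Lambda_y\text{ on }(-\infty,0),\qquad \Lambda_x'(0)>\Lambda_y'(0).
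\end{equation}

Put $I_1=[1,\infty)$, $I_2=[0,1]$, $I_3=(-\infty,0]$ and
\[
 R_j^z(\tau)=\inf_{\alpha\in I_j}F_z(\alpha),\qquad F_z(\alpha)=\Lambda_z(\alpha)-\alpha\tau .
\]
We use $j=3$ only when $z_d>0$. Let $\tau_n\to\tau$. Since $g_j(s)\le s^\alpha$ for $s>0$ and $\alpha\in I_j$,
\begin{equation}\label{upper}
 \limsup_n\tfrac1n\ln G_j(z^{\ot n},e^{n\tau_n})\le R_j^z(\tau).
\end{equation}
We claim that also
\begin{equation}\label{lower}
 \liminf_n\tfrac1n\ln G_j(z^{\ot n},e^{n\tau_n})\ge R_j^z(\tau),
\end{equation}
provided that $\tau<\ln z_1$ if $j=1$, and $\tau>\ln z_d$ if $j=3$. These provisos ensure that the infimum is attained, say at $\alpha_0$.

For any $\alpha$, count the words whose letter frequencies are $z_i^\alpha e^{-\Lambda_z(\alpha)}+O(1/n)$ on the support of $z$. By Stirling's formula, $z^{\ot n}$ has at least $\exp n[\Lambda_z(\alpha)-\alpha\Lambda_z'(\alpha)+o(1)]$ entries of size $\exp n[\Lambda_z'(\alpha)+o(1)]$. Put $\sigma=\Lambda_z'(\alpha_0)$. If $\sigma>\tau$, then $\alpha_0$ is the left endpoint of $I_j$, and if $\sigma<\tau$, it is the right endpoint. In both cases each entry obtained from $\alpha=\alpha_0$ contributes $\exp n[\alpha_0(\sigma-\tau)+o(1)]$ to $G_j$, which gives (\ref{lower}). The same is true if $\sigma=\tau$ and $j=2$. If $\sigma=\tau$ and $j\in\{1,3\}$, the proviso shows that $z$ is not constant on its support, so $\Lambda_z'$ is strictly increasing. Take $\alpha>\alpha_0$ if $j=1$, and $\alpha<\alpha_0$ if $j=3$. Each entry then contributes at least $1/2$ for large $n$, and letting $\alpha\to\alpha_0$ gives (\ref{lower}).

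We now compare the exponents in three ranges.
\begin{itemize}
\item[(i)] If $\Lambda_x'(1)<\tau<\ln y_1$, then $R_1^y(\tau)>R_1^x(\tau)$. Indeed, if $F_y$ has its minimum on $I_1$ at some $\alpha>1$, use (\ref{ren1}). If the minimum is at $1$, use $F_x(1)=F_y(1)$ and $F_x'(1)<0$.
\item[(ii)] If $\tau<\Lambda_y'(1)$, and either $y_d=0$ or $\tau>\Lambda_y'(0)$, then $R_2^x(\tau)>R_2^y(\tau)$. If $F_x$ has its minimum on $I_2$ at an interior point, use (\ref{ren1}). If it is at $1$, use $F_y(1)=F_x(1)$ and $F_y'(1)>0$. If it is at $0$, then either $F_y(0)<F_x(0)$, or these are equal and $F_y'(0)<0$.
\item[(iii)] If $y_d>0$ and $\ln y_d<\tau<\Lambda_x'(0)$, then $R_3^y(\tau)>R_3^x(\tau)$. If $F_y$ has its minimum on $I_3$ at some $\alpha<0$, use (\ref{ren2}). If it is at $0$, use $F_x(0)=F_y(0)$ and $F_x'(0)>0$.
\end{itemize}
By the derivative inequalities in (\ref{ren1}) and (\ref{ren2}), the three ranges cover $(\ln y_d,\ln y_1)$. In each range, (\ref{upper}), (\ref{lower}) and the matching form of (\ref{delta}) give $\Delta_n(e^{n\tau_n})>0$ for large $n$. This holds for every sequence $\tau_n\to\tau$, so $\tau$ is good. $\Box$

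\subsection{At a shared extreme eigenvalue}

Near a shared extreme eigenvalue the two exponents can coincide, and the R\'enyi inequalities no longer decide the sign. We use the hypothesis $\Delta_k\ge0$ itself. The idea is to write $\Delta_n$, in this region, as a nonnegative combination of rescaled copies of $\Delta_k$.

For a finite list $\xi$ of numbers in $(0,1]$, define $(T_\xi f)(t)=\sum_if(t/\xi_i)$. These operators commute.

\medskip\noindent
{\bf Lemma 3.} \emph{Let $\xi$ and $\eta$ be such lists, both with maximum $1$. Let $f$ be a nonincreasing function on $(0,\infty)$ that is positive on $(0,1)$ and zero on $[1,\infty)$. Put $D_n=(T_\eta^n-T_\xi^n)f$. If $D_k\ge0$, then there is $\delta>0$ such that $D_n(t)\ge0$ for all large $n$ and all $t\ge e^{-\delta n}$.}

\smallskip\noindent
\emph{Proof.} Let $1$ occur $\mu$ times in $\xi$ and $\mu'$ times in $\eta$. For $t$ just below $1$ we have $D_k(t)=(\mu'^{\,k}-\mu^k)f(t)$, so $\mu\le\mu'$.

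Suppose $\mu<\mu'$. Choose $\alpha>0$ with $\sum_i\xi_i^\alpha<\mu'$, and then $\delta>0$ with $e^{\alpha\delta}\sum_i\xi_i^\alpha\le\mu'$. Only entries of $\xi^{\ot n}$ that exceed $t$ contribute to $T_\xi^nf(t)$, and each contributes at most $f(t)$. So for $t\ge e^{-\delta n}$,
\[
 T_\xi^nf(t)\le f(t)\,t^{-\alpha}\Big(\sum_i\xi_i^\alpha\Big)^n\le\mu'^{\,n}f(t)\le T_\eta^nf(t).
\]

Now suppose $\mu=\mu'$, and write $T_\xi=\mu(1+K)$ and $T_\eta=\mu(1+L)$. Choose $\rho\in(0,1)$ at least as large as every entry of $\xi$ or $\eta$ other than $1$. The operators $K$ and $L$ commute and preserve nonnegativity. If a function $g$ vanishes on $[1,\infty)$, then
\begin{equation}\label{support}
 K^iL^jg(t)=0\qquad\text{for }t\ge\rho^{\,i+j}.
\end{equation}
Hence every formal power series in $K$ and $L$ acts on such functions, as a finite sum at each $t$, and this action respects products of series. Consider the polynomials
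\[
 h_n(a,b)=\frac{(1+b)^n-(1+a)^n}{b-a}=\sum_{i,j\ge0}\binom{n}{i+j+1}a^ib^j .
\]
We have $D_n=\mu^nh_n(K,L)(L-K)f$. Since $h_k(0,0)=k$, the series $1/h_k=\sum c_{ij}a^ib^j$ exists, and
\begin{equation}\label{quotient}
 D_n=\mu^{n-k}\,(h_n/h_k)(K,L)\,D_k .
\end{equation}

The series $1/h_k$ converges absolutely near the origin, and $c_{00}=1/k$. So we may fix $\theta\in(0,1)$ with $\sum_{(i,j)\ne(0,0)}|c_{ij}|\theta^{i+j}\le1/k$. For $1\le l\le\theta n/2$,
\[
 \binom n{l-1}\Big/\binom nl=\frac l{n-l+1}\le\theta .
\]
Thus, if $l=i+j+1\le\theta n/2$, the coefficient of $a^ib^j$ in $h_n/h_k$ is
\[
 \sum_{i'\le i,\ j'\le j}c_{i'j'}\binom n{l-i'-j'}
 \ \ge\ \binom nl\Big(\frac1k-\sum_{(i',j')\ne(0,0)}|c_{i'j'}|\,\theta^{i'+j'}\Big)\ \ge\ 0 .
\]
If $n\ge4/\theta$, all other terms have $i+j\ge\theta n/4$. By (\ref{support}), they contribute nothing to (\ref{quotient}) when $t\ge\rho^{\theta n/4}$. Since $D_k\ge0$, we get $D_n(t)\ge0$ for all such $t$. $\Box$
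\medskip

If $x_1=y_1$, apply Lemma 3 with $\xi_i=x_i/x_1$, $\eta_i=y_i/y_1$ (zeros omitted) and $f(t)=(1/t-1)_+$. Then $D_n(t)=\Delta_n(x_1^nt)$, so $\ln x_1$ is good. If $x_d=y_d$, apply it with $\xi_i=x_d/x_i$, $\eta_i=y_d/y_i$ and $f(t)=(1-t)_+$. Then $D_n(t)=\Delta_n(x_d^n/t)$, so $\ln x_d$ is good. Together with Lemma 2, this proves {\bf IV} and the theorem.

\section{Discussion}

Leung and Smolin concluded that the outcomes for fewer than $r$ copies need not determine the outcome for $r$ copies. The theorem says exactly when they do. If $r$ is a sum of two successful copy numbers, then $r$ succeeds. In every other case both outcomes occur, because the successful numbers below $r$ form a numerical semigroup together with either $\{r,r+1,\dots\}$ or $\{r+1,r+2,\dots\}$.

What survives of conjecture (\ref{conj}) is statement {\bf IV}: convertibility for some number of copies is equivalent to convertibility for all large numbers. The threshold cannot be bounded in terms of $k$ and $d$. Indeed, by {\bf I} with generators $2$ and $2p+1$, there are pairs in $d=12$ for which two copies can be converted, but no odd number below $2p+1$ can. Statement {\bf IV} resembles Handelman's theorem that if an odd power of a real polynomial has nonnegative coefficients, then so do all high powers \cite{Handelman}. Its analogue for Blackwell's order with three hypotheses is false, since there dominance can hold for two samples and fail for every odd number \cite{Bal}.

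Two finer questions remain open. The least dimension that accommodates all semigroups with $m$ generators lies between order $\sqrt m$ and $3m+6$, and we do not know its growth rate. Also, our four-dimensional example has $k=4$. We have not decided whether one exists with $k=3$, or with $k=2$, the value sampled in \cite{LS}.

\end{document}
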